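\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\B}{\mathbb}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A complete eigenvalue test for Mahler functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Transcendence, Mahler functions, radial asymptotics, natural boundary}
\subjclass[2020]{Primary 11J91; Secondary 39A06, 30B30}

\begin{abstract}
We find the leading radial asymptotics of every Mahler function, with no hypothesis on its functional equation or its radius of convergence. The eigenvalues that occur are exactly the dominant roots of a polynomial read off from the minimal equation. Each periodic factor has a natural boundary, unless it is constant and its eigenvalue is a power of the base. We then extend the eigenvalue test of Bell and Coons to a criterion that is necessary and sufficient for transcendence. Finally, we classify the Mahler functions for which their original criterion stays inconclusive when it is applied at periodic roots of unity to all linear combinations of the iterates.
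\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\geqslant2$. A Laurent series $F(z)\in\B{C}((z))$ is a {\em $k$-Mahler function} if
\begin{equation}\label{MFE}
a_0(z)F(z)+a_1(z)F(z^k)+\cdots+a_d(z)F(z^{k^d})=0
\end{equation}
for some $d\geqslant1$ and polynomials $a_i(z)$ with $a_0a_d\neq0$. The least possible $d$ is the {\em degree} of $F$. Such a series is meromorphic in the unit disc, and it is either rational or transcendental over $\B{C}(z)$; see \cite{BCR,Bez,Ran}.

The behaviour of these functions as $z\to1^-$ has been studied since the work of Mahler \cite{Mah} and de Bruijn \cite{dB} on partitions. Following Brent, Coons and Zudilin \cite{BCZ}, Bell and Coons \cite{BC} turned it into a transcendence test. They assume that $F$ converges in the unit disc, that $a_0(1)a_d(1)\neq0$, and that $\sum_i a_i(1)\lambda^{d-i}$ has distinct roots. Their Theorem~1 states that $F(z)\sim C(z)(1-z)^{-\log_k\lambda_F}$ for some root $\lambda_F$ and some function with $C(z)=C(z^k)$. Their Theorem~2 states that $F$ is transcendental if $\lambda_F\notin k^{\B{Z}}$. Since then, Poulet and Rivoal \cite{PR} have computed $C(z)$ in degree one and, under further assumptions, in degree two, and Coons and Lind \cite{CL} have described it in the setting of regular sequences.

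Here we remove all three assumptions. We prove that every nonzero $k$-Mahler function satisfies
$$F\big(\exp(-k^{-x})\big)=k^{\mu x^2/2}x^m\Big(C_1(x)\lambda_1^x+\cdots+C_r(x)\lambda_r^x+O(|\lambda_1|^x/x)\Big)$$
as $x\to\infty$ away from poles, where the $C_j$ are $1$-periodic and not identically zero. We call $\lambda_1,\ldots,\lambda_r$ the {\em eigenvalues} of $F$, and we determine them, along with $\mu$ and $m$, from the minimal equation (Theorem~\ref{asymp}). We show that $C_j$ has a natural boundary unless $\mu=0$, $\lambda_j\in k^{\B{Z}}$ and $C_j$ is constant (Theorem~\ref{osc}). Eigenvalues are defined in the same way at every root of unity of order prime to $k$. They lead to the test in Figure~\ref{Fig}, which is never inconclusive (Theorem~\ref{test}).

\begin{figure}[ht]
\noindent\rule{\textwidth}{1pt}

\noindent\textbf{Complete eigenvalue test for transcendence of Mahler functions.}

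\vspace{-.2cm}
\noindent\rule{\textwidth}{1pt}
\begin{flushleft}
Let $F(z)\in\B{C}[[z]]$ satisfy \eqref{MFE}, which need not be minimal, and put $H:=\max_i\deg a_i$. Let $A(z)$ be the $d\times d$ matrix with first row $(-a_1/a_0,\ldots,-a_d/a_0)$, ones on the subdiagonal and zeros elsewhere.
\begin{enumerate}
\item[Step 1.] Choose a root of unity $\xi$ of order prime to $k$ such that $a_0a_d$ vanishes at no $\xi^{k^i}$. (If $a_0(1)a_d(1)\neq0$, one may take $\xi=1$.) Let $n\geqslant1$ be least with $\xi^{k^n}=\xi$, and put $q:=k^n$.
\item[Step 2.] Choose an integer $N\geqslant0$ such that all eigenvalues of the matrix $A(\xi)A(\xi^k)\cdots A(\xi^{k^{n-1}})$ have modulus greater than $q^{-N}$.
\item[Step 3.] Form $F^*(z):=(d/dz)^{N+H}\big((1-z^{q-1})^HF(z)\big)$.
\item[Step 4.] If $F^*$ has an eigenvalue of modulus greater than $1$ at one of the points $\xi,\xi^k,\ldots,\xi^{k^{d-1}}$, then $F$ is transcendental. If not, $F$ is rational.
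\end{enumerate}
\end{flushleft}
\noindent\rule{\textwidth}{1pt}
\caption{The complete eigenvalue test.}\label{Fig}
\end{figure}

One might hope that the original criterion, an eigenvalue that is not a power of the base, already becomes complete when it is used at all these roots of unity and on all $\B{C}(z)$-linear combinations of the $F(z^{k^i})$. This is false, and Theorem~\ref{class} determines exactly when it fails.

Section~\ref{sec2} proves the independence result on which the paper rests. Section~\ref{sec3} treats the asymptotics, Section~\ref{sec4} the test, and Section~\ref{sec5} the classification. Examples are collected in the last section.

\begin{remark}
The shape of the terms above is that of the classical local solutions of $q$-difference equations \cite{Ad,Sau}, and the $C_j$ are akin to entries of Poulet's connection matrices \cite{Pou}. Our contribution is that, for a Mahler function, no dominant term can be absent and, outside one explicit case, none can fail to oscillate. The test in Figure~\ref{Fig}, like that of \cite{BC}, takes an eigenvalue of a function as input. We do not claim that it is faster than the algebraic algorithms of \cite[Section~3]{BC} and \cite{CDDM}.
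\end{remark}

\section{Linear relations among Mahler functions at the unit circle}\label{sec2}

If Laurent series $G_i(z)$ are linearly independent over $\B{C}(z)$, then so are the $G_i(z^k)$, as one sees by sorting exponents modulo $k$. So if $F\neq0$ has degree $d$, then $F(z),\ldots,F(z^{k^{d-1}})$ is a basis of
$$V_F:=\sum_{i\geqslant0}\B{C}(z)F(z^{k^i}).$$
For the same reason, a basis $\bF=(F_1,\ldots,F_d)^T$ of a $\B{C}(z)$-space of Laurent series that is stable under $z\mapsto z^k$ satisfies
\begin{equation}\label{sys}
\bF(z)=A(z)\bF(z^k),\qquad A\in\GL_d(\B{C}(z)).
\end{equation}

The result of this section extends Rand\'e's theorem \cite{Ran,BCR} that an irrational Mahler function has the unit circle as a natural boundary. We begin with a lemma. Its strategy, continuation in the variable $\log z$ followed by a growth estimate, is also used in \cite{SS}.

\begin{lemma}\label{rat}
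Let $w=(w_1,\ldots,w_D)^T\neq0$ be meromorphic in an annulus containing the unit circle, and let $T\in\GL_D(\B{C}(z))$. If $w(z^k)$ is proportional to $T(z)w(z)$, then all ratios $w_i/w_j$ with $w_j\neq0$ are rational.
\end{lemma}

\begin{proof}
View $\omega(u):=w(e^u)$ as a holomorphic map from a strip $|\re u|<\varepsilon$ to projective space. The relation $\omega(u)=T(e^{u/k})\omega(u/k)$ extends it to $\B{C}$, and it keeps the period $2\pi i$. So $w$ extends, as a map to projective space, to $\B{C}^*$. By Weierstrass's theorem we may represent it by a holomorphic vector on $\B{C}^*$ that vanishes nowhere. We may also suppose that $T$ has polynomial entries. Then
\begin{equation}\label{hw}
T(z)w(z)=h(z)w(z^k)
\end{equation}
with $h\neq0$ holomorphic on $\B{C}^*$.

Write $M_\phi(s)$ for the mean of $\log\|\phi\|$ on the circle $|z|=e^s$. If $\phi\neq0$ is a holomorphic function on $\B{C}^*$, Jensen's formula shows that $M_\phi$ is convex, and that its slope increases at $s$ by the number of zeros on that circle. In particular $M_h(s)\geqslant-c(1+|s|)$ for some $c$. So \eqref{hw} gives $M_w(ks)\leqslant M_w(s)+c'|s|$ for $|s|\geqslant1$, and by iteration $M_w(s)\leqslant c''(1+|s|)$.

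A bound of the same form holds for $M_\phi$ whenever $\phi\neq0$ is a constant linear combination of the $w_i$. Hence $M_\phi$ has bounded slope, and $\phi$ has finitely many zeros. A nonconstant ratio $w_i/w_j$ therefore takes each value, including $\infty$, finitely often. By Picard's theorem it is meromorphic at $0$ and $\infty$, so it is rational.
\end{proof}

\begin{proposition}\label{key}
Let $|\zeta|=1$ and let $\mathcal{M}_\zeta$ be the field of germs of meromorphic functions at $\zeta$. If $k$-Mahler functions $F_1,\ldots,F_d$ are linearly independent over $\B{C}(z)$, then they are linearly independent over $\mathcal{M}_\zeta$, as functions on the part of the unit disc near $\zeta$.
\end{proposition}

\begin{proof}
After completing the $F_i$ to a basis of $\sum_iV_{F_i}$, we may assume \eqref{sys}. For $|\zeta|=1$ let $\mathcal{R}_\zeta$ be the space of rows $h\in\mathcal{M}_\zeta^d$ with $h\bF=0$. The map $z\mapsto z^k$ is biholomorphic near $\zeta$ and preserves each side of the circle, so
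\begin{equation}\label{rel}
\mathcal{R}_\zeta=\{h(z^k)A(z)^{-1}:h\in\mathcal{R}_{\zeta^k}\}.
\end{equation}
A basis of $\mathcal{R}_\zeta$ gives independent relations at all nearby points of the circle. So the set where $\dim\mathcal{R}_\zeta$ is largest contains an arc. By \eqref{rel} this set is stable under $\zeta\mapsto\zeta^k$, and hence it is the whole circle.

Suppose that the common dimension $\delta$ is positive. A basis at one point is then a basis at all nearby points. So the Pl\"ucker coordinates of the spaces $\mathcal{R}_\zeta$, divided by a fixed nonzero one, glue to a vector $w$ that is meromorphic near the circle. By \eqref{rel}, Lemma~\ref{rat} applies to $w$, with $T$ the transpose of $\bigwedge^\delta A$. The entries of the reduced echelon basis of $\mathcal{R}_\zeta$ are, up to sign, ratios of Pl\"ucker coordinates. They are thus rational, contrary to the independence of the $F_i$ over $\B{C}(z)$.
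\end{proof}

\section{Eigenvalues and radial asymptotics of Mahler functions}\label{sec3}

Given \eqref{MFE}, write each nonzero coefficient as $a_i(z)=c_i(1-z)^{v_i}(1+O(1-z))$ with $c_i\neq0$, and disregard the indices with $a_i=0$. For real $\mu$ put
\begin{equation}\label{pmu}
p_\mu(\lambda):=\sum_{i\,:\,v_i+\mu i\ \mathrm{minimal}}c_i\,k^{\mu i^2/2}\lambda^{d-i}.
\end{equation}

Now let $F\neq0$, and take \eqref{MFE} with $d$ equal to the degree of $F$. The {\em slope} and the {\em characteristic polynomial} of $F$ are
$$\mu:=\max_{i\geqslant1}\frac{v_0-v_i}{i}\qquad\text{and}\qquad p_F:=p_\mu.$$
When $a_0(1)a_d(1)\neq0$, the slope is $0$ and $p_F$ is the polynomial of \cite{BC}. In general $p_F$ has degree $d$ and at least two terms, so the largest modulus $\rho$ of its roots is positive. Let $m+1$ be the largest multiplicity of a root of modulus $\rho$. The {\em eigenvalues} $\lambda_1,\ldots,\lambda_r$ of $F$ are the roots of modulus $\rho$ and multiplicity $m+1$. The zero function has no eigenvalues.

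We use the variables $z=e^{-t}$ and $t=k^{-x}$. The half-plane $\re t>0$ corresponds to the strip
$$S:=\{x\in\B{C}:|\im x|<\pi/(2\log k)\}.$$
Powers $\lambda^x$ are formed with the principal logarithm of $\lambda$, so that $\lambda^x\sim(1-z)^{-\log_k\lambda}$ as $z\to1^-$.

\begin{theorem}\label{asymp}
Let $F$ be any nonzero $k$-Mahler function. There are $1$-periodic meromorphic functions $C_1,\ldots,C_r$ on $S$, none of them identically zero, and a closed discrete subset $E=E+1$ of $S$ containing their poles, such that for each compact $K\subset S\setminus E$,
\begin{equation}\label{main}
F\big(\exp(-k^{-x})\big)=k^{\mu x^2/2}x^m\Big(\sum_{j=1}^rC_j(x)\lambda_j^x+O\big(\rho^{\re x}/|x|\big)\Big)
\end{equation}
as $\re x\to+\infty$ with $x\in K+\B{Z}$. If $F$ has no pole in $0<|z|<1$, then $E$ is empty. Moreover, each $\lambda_j$ is a root of the polynomial $p_\mu$ formed from any equation \eqref{MFE} for $F$, minimal or not.
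\end{theorem}

We will often use the following fact. If $\omega_1,\ldots,\omega_r$ are distinct and of modulus $1$, then the mean value of $|\sum_j\gamma_j\omega_j^n|^2$ over $n\geqslant0$ is $\sum_j|\gamma_j|^2$. Hence
\begin{equation}\label{uniq}
\lim_{n\to\infty}\sum_j\gamma_j\omega_j^n=0\quad\text{only if all }\gamma_j=0.
\end{equation}
In particular, if $x\notin E$ and no $C_j$ vanishes at $x$, then the values of the left side of \eqref{main} at $x,x+1,x+2,\ldots$ determine $\mu$, $m$ and the $\lambda_j$.

\begin{proof}[Proof of Theorem~\ref{asymp}]
Let $b$ be the denominator of $\mu$, and put $s:=k^{-x/b}$ and $\kappa:=k^{1/b}$, so that $t=s^b$. By \eqref{MFE}, the function $g(x):=k^{-\mu x^2/2}F(\exp(-k^{-x}))$ satisfies
$$g(x)=-\sum_{i=1}^dk^{\mu i^2/2}\,t^{\mu i}\,\frac{a_i(e^{-t})}{a_0(e^{-t})}\,g(x-i).$$
Since $v_i+\mu i\geqslant v_0$, the coefficients are holomorphic in $s$ at $0$. So the vector ${\bf g}(x):=(g(x),\ldots,g(x-d+1))^T$ satisfies ${\bf g}(x)=B(s){\bf g}(x-1)$, where $B$ is a companion matrix holomorphic at $0$. The characteristic polynomial of $B_0:=B(0)$ is $p_F/c_0$. Therefore
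$$B_0^n=n^m\sum_j\lambda_j^n\Pi_j+O\big((n+1)^{m-1}\rho^n\big)$$
for some constant matrices $\Pi_j$. The sequence $n^m\lambda_j^n$ solves the limiting recurrence, so it is the first entry of $B_0^ny$ for some vector $y$. By \eqref{uniq}, the first row of $\Pi_j$ is nonzero.

We have ${\bf g}(x+n)=P_n(s){\bf g}(x)$, where $P_n(s):=B(s/\kappa^n)\cdots B(s/\kappa)$. Fix $\theta$ with $1/\kappa<\theta<1$. In a suitable operator norm, $\|B(s)\|\leqslant\theta\kappa\rho$ on a small disc $\Delta$ about $0$. Hence
$$D_l(s):=(B(s/\kappa^l)-B_0)P_{l-1}(s)=O(\theta^l\rho^l)$$
uniformly on $\Delta$. By induction, $P_n=B_0^n+\sum_{l=1}^nB_0^{n-l}D_l$. Also, for $1\leqslant l\leqslant n$,
$$B_0^{n-l}=n^m\sum_j\lambda_j^{n-l}\Pi_j+O(l\,n^{m-1}\rho^{n-l}).$$
It follows that, uniformly on $\Delta$,
\begin{equation}\label{Pn}
P_n(s)=n^m\sum_j\lambda_j^nQ_j(s)+O(n^{m-1}\rho^n),\qquad Q_j:=\Pi_j\Big(I+\sum_{l\geqslant1}\lambda_j^{-l}D_l\Big).
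\end{equation}
The first row $\ell_j=(\ell_{j,0},\ldots,\ell_{j,d-1})$ of $Q_j$ is holomorphic on $\Delta$. It is nonzero, because $Q_j(0)=\Pi_j$.

Choose $x_1$ such that $s\in\Delta$ for $\re x>x_1$. For such $x\in S$, define
$$C_j(x):=\lambda_j^{-x}\ell_j(s){\bf g}(x).$$
From $P_{n+1}(s)=P_n(s/\kappa)B(s/\kappa)$ and \eqref{uniq} we get $\lambda_j\ell_j(s)=\ell_j(s/\kappa)B(s/\kappa)$. So $C_j(x+1)=C_j(x)$, and $C_j$ extends to $S$. Let $E$ consist of the integer translates of the poles of ${\bf g}$ with $x_1+1\leqslant\re x\leqslant x_1+2$. Applying the first row of \eqref{Pn} to ${\bf g}(x)$, for $x$ in this range, gives \eqref{main}.

To see that $C_j\neq0$, write its definition as
\begin{equation}\label{Cj}
C_j(x)=\sum_{i=0}^{d-1}h_i(x)F(z^{k^i}),\qquad h_i(x):=\lambda_j^{-x}k^{-\mu(x-i)^2/2}\ell_{j,i}(s).
\end{equation}
The $h_i$ are not all zero, and they are holomorphic in the whole half-plane $\re x>x_1$. Let $x_*$ be a boundary point of $S$ in this half-plane. Near $x_*$, the map $x\mapsto z$ is biholomorphic, takes $x_*$ to a point $\zeta$ of the unit circle, and takes $S$ to the inside of the circle. So the $h_i$ define elements of $\mathcal{M}_\zeta$. As $d$ is the degree of $F$, Proposition~\ref{key} gives $C_j\neq0$.

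Finally, substitute \eqref{main} into any equation \eqref{MFE} for $F$ and keep the terms with $v_i+\mu i$ minimal. For $x\notin E$ this gives $\sum_jC_j(x)\lambda_j^{x+n-d}p_\mu(\lambda_j)=o(\rho^n)$. By \eqref{uniq}, $p_\mu(\lambda_j)=0$ for all $j$.
\end{proof}

A nonzero rational function is asymptotic to $c(1-z)^{-\nu}$ with $\nu\in\B{Z}$. So we obtain \cite[Theorem~2]{BC} without its hypotheses.

\begin{corollary}\label{quick}
A nonzero $k$-Mahler function is transcendental if $\mu\neq0$, if $m>0$, or if one of its eigenvalues is not in $k^{\B{Z}}$.
\end{corollary}

We show next that the periodic factors really do oscillate.

\begin{theorem}\label{osc}
For each $j$ in Theorem~\ref{asymp}, one of the following holds.
\begin{enumerate}
\item[(i)] $C_j$ has no meromorphic continuation across any boundary point of $S$.
\item[(ii)] $C_j$ is constant, $\mu=0$, $\lambda_j\in k^{\B{Z}}$ and $1\in V_F$.
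\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $C_j$ continues across $x_*$. By periodicity we may take $\re x_*>x_1$. Then \eqref{Cj} is a nontrivial relation over $\mathcal{M}_\zeta$ among $1,F(z),\ldots,F(z^{k^{d-1}})$. By Proposition~\ref{key}, there are rational functions $r_i$ with $1=\sum_{i<d}r_i(z)F(z^{k^i})$. Thus $\sum_{i<d}(h_i-C_jr_i)F(z^{k^i})=0$, and the same proposition gives $h_i=C_jr_i$ for all $i$. Choosing $i$ with $r_i\neq0$, we find that
$$k^{\mu x^2/2}\lambda_j^xC_j(x)=k^{-\mu i^2/2}s^{-b\mu i}\,\frac{\ell_{j,i}(s)}{r_i(\exp(-s^b))}=:\phi(s)$$
is nonzero and meromorphic at $s=0$. The periodicity of $C_j$ says that
$$\phi(s/\kappa)=\lambda_jk^{\mu/2}s^{-b\mu}\phi(s).$$
Comparing orders at $0$ gives $\mu=0$. So $s=t$ and $\phi(t/k)=\lambda_j\phi(t)$. Hence $\phi(t)=ct^{-\nu}$ and $\lambda_j=k^\nu$ for some $\nu\in\B{Z}$, and $C_j=c$.
\end{proof}

\begin{corollary}\label{regvar}
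Let $F$ be a $k$-Mahler function. Suppose that
$$F(z)\sim c(1-z)^{-\beta}L\big(1/(1-z)\big)\qquad(z\to1^-),$$
where $c\neq0$, $\beta\in\B{R}$ and $L$ is slowly varying. Then $\beta$ is an integer.
\end{corollary}

\begin{proof}
Put $\phi(x):=F(\exp(-k^{-x}))$. For each real $y$ we have $\phi(x+y)/\phi(x)\to k^{\beta y}$ as $x\to+\infty$. Fix a real $x\notin E$ with $C_1(x)\neq0$. Then $|\phi(x+n)|^{1/n}\to k^\beta$, so $\mu=0$. Also $\phi(x+y+n)-k^{\beta y}\phi(x+n)=o(n^m\rho^n)$. By \eqref{main} and \eqref{uniq},
$$C_1(x+y)\lambda_1^{y}=k^{\beta y}C_1(x)$$
whenever $x+y\notin E$. So $C_1$ is entire, and Theorem~\ref{osc} gives $k^\beta=\lambda_1\in k^{\B{Z}}$.
\end{proof}

Generating functions of $k$-regular sequences are $k$-Mahler \cite{Bec}. By the Abelian theorem for power series \cite[Section~1.7]{BGT}, the partial sums of such a sequence are therefore never asymptotic to $cN^\beta L(N)$ with $\beta>0$ not an integer. For automatic sets, compare the criterion of Minsky and Papert \cite{MP}.

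\section{Complete test for transcendence of Mahler functions}\label{sec4}

Call a root of unity $\xi$ {\em periodic} if its order is prime to $k$. Let $n\geqslant1$ be least with $\xi^{k^n}=\xi$, and put $q=q(\xi):=k^n$. If $G$ is $k$-Mahler, then $G(\xi z)$ is $q$-Mahler, since $G(\xi z^{q^i})=G((\xi z)^{q^i})$. The {\em slope and eigenvalues of $G$ at $\xi$} are those of this $q$-Mahler function.

For $A\in\GL_d(\B{C}(z))$ write
$$A_n(z):=A(z)A(z^k)\cdots A(z^{k^{n-1}}).$$
A periodic $\xi$ is {\em ordinary} for $A$ if $A$ is defined and invertible at every $\xi^{k^i}$. All but finitely many periodic points are ordinary. At such points we use the classical normal form of a Fuchsian $q$-difference system (see \cite{Sau}), whose short proof we recall.

\begin{lemma}\label{normal}
Let $q>1$, and let $\cA(t)$ be a square matrix that is meromorphic on $\B{C}$, and holomorphic and invertible at $0$. There are a constant matrix $U$ and a matrix $Z(t)$ meromorphic on $\B{C}$, with $\det Z\not\equiv0$, such that
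$$Z(t)U=\cA(t)Z(qt).$$
The eigenvalues of $U$ are those of $\cA(0)$, multiplied by powers of $q$ so as to lie in $1\leqslant|\lambda|<q$.
\end{lemma}

\begin{proof}
Conjugate so that $\cA(0)$ has two diagonal blocks, the first belonging to one generalised eigenspace, and let $D(t):=\mathrm{diag}(t^{\pm1}I,I)$. Then $D(t)^{-1}\cA(t)D(qt)$ is holomorphic at $0$. Its value there is block triangular, with the first block multiplied by $q^{\pm1}$. After finitely many such steps, we may assume that the eigenvalues of $U:=\cA(0)$ lie in the stated annulus.

The product of the spectral radii of $U$ and $U^{-1}$ is now less than $q$. So near $0$ the successive differences of the sequence $\cA(t/q)^{-1}\cdots\cA(t/q^j)^{-1}U^j$ decay geometrically and uniformly. Its limit $Z$ has $Z(0)=I$ and satisfies the equation, which extends it to $\B{C}$.
\end{proof}

\begin{lemma}\label{spec}
Let $\bF\in\B{C}((z))^d$ satisfy \eqref{sys}, and let $\xi$ be ordinary for $A$. Let $V$ be the $\B{C}(z)$-span of the entries of $\bF$, and let $\Lambda$ be the set of eigenvalues of $A_n(\xi)$.
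\begin{enumerate}
\item[(a)] Every nonzero $G\in V$ has slope $0$ at $\xi$, and its eigenvalues there lie in $q^{\B{Z}}\Lambda$.
\item[(b)] If $\dim V=d$, then each element of $q^{\B{Z}}\Lambda$ is an eigenvalue at $\xi$ of some $G\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{normal} to $\cA(t):=A_n(\xi e^{-t})$. The vector $h(t):=Z(t)^{-1}\bF(\xi e^{-t})$ satisfies $h(t/q)=Uh(t)$. Write $G=R\bF$ with $R$ a rational row, and expand $R(\xi e^{-t})Z(t)=\sum_{l\geqslant l_0}R_lt^l$. For small $t$ with $\re t>0$, outside a countable set,
$$G(\xi e^{-t/q^j})=\sum_{l\geqslant l_0}t^lq^{-lj}R_lU^jh(t)\qquad(j\geqslant0).$$
Fix such a $t$ with $G(\xi e^{-t})\neq0$, avoiding also the set $E$ and the zeros of the periodic factors of $G(\xi z)$. Let $l$ be least such that the sequence $j\mapsto R_lU^jh(t)$ is not zero. This sequence is an exponential polynomial in the eigenvalues of $U$, which have modulus in $[1,q)$. The later terms add up to $O(\theta^jq^{-lj})$ for some $\theta<1$. Comparison with \eqref{main} proves (a).

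For (b), let $u\neq0$ be a row with $uU=\lambda u$. By Proposition~\ref{key}, applied at $\xi$, the function $uh$ is not zero. Truncating the Laurent expansion of $uZ^{-1}$ in powers of $z-\xi$, where $z=\xi e^{-t}$, gives a rational row $R$ with $R(\xi e^{-t})Z(t)=u+O(t)$. For $G=R\bF$ the leading sequence above is $\lambda^juh(t)$, so $\lambda$ is its eigenvalue. Multiplying $G$ by powers of $z-\xi$ gives the rest of $q^{\B{Z}}\lambda$.
\end{proof}

\begin{theorem}\label{test}
In the notation of Figure~\ref{Fig}, the function $F$ is transcendental over $\B{C}(z)$ if and only if $F^*$ has an eigenvalue of modulus greater than $1$ at one of the points $\xi,\xi^k,\ldots,\xi^{k^{d-1}}$.
\end{theorem}

\begin{proof}
Put $\widetilde F(z):=(1-z^{q-1})^HF(z)$ and $L:=N+H$, so that $F^*=\widetilde F^{(L)}$.

Suppose that $F$ is rational. By \cite[Proposition~2]{BC}, its reduced denominator has degree at most $H(k-1)/(k^{d+1}-2k^d+1)\leqslant H$. So $\widetilde F$ and $F^*$ are holomorphic at each $\xi^{k^i}$, and $F^*$ has no eigenvalue of modulus greater than $1$ there.

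Conversely, suppose that $F^*$ has no such eigenvalue. The vector $\bF$ with entries $F(z),\ldots,F(z^{k^{d-1}})$ satisfies \eqref{sys}. Differentiating shows that $(\bF,\bF',\ldots,\bF^{(L)})$ satisfies a block triangular system with diagonal blocks $(kz^{k-1})^jA(z)$, for which each $\xi^{k^i}$ is ordinary. By Lemma~\ref{spec}(a), either $F^*=0$ or $F^*$ has slope $0$ at these points.

Choose a ray from $0$ in $\re t>0$ that misses the countably many exceptional points of Theorem~\ref{asymp} for the functions $F^*(\xi^{k^i}z)$. As $t\to0$ on this ray,
$$F^*(\xi^{k^i}e^{-t})=O(|t|^{-\varepsilon})\qquad(0\leqslant i<d)$$
for every $\varepsilon\in(0,1)$. By integration, the lower derivatives of $\widetilde F$ are bounded along the same curves. Let $f(t)$ be the vector with entries $\widetilde F(\xi^{k^i}e^{-k^it})$ for $0\leqslant i<d$. Then $f^{(L)}(t)=O(|t|^{-\varepsilon})$ on the ray. So there is a polynomial vector $P$ such that, on the ray,
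$$g(t):=f(t)-P(t)=O(|t|^{L-\varepsilon}).$$

Let $D(t)$ be the diagonal matrix with entries $(1-e^{-(q-1)k^it})^H$. Then
$$f(t)=\cA(t)f(qt),\qquad\cA(t):=D(t)A_n(\xi e^{-t})D(qt)^{-1}.$$
The matrix $\cA$ is holomorphic at $0$, and $\cA(0)$ is conjugate to $q^{-H}A_n(\xi)$. By Step~2 we can choose $\varepsilon$ and an operator norm with $\|\cA(t)^{-1}\|\leqslant q^{L-2\varepsilon}$ near $0$. The vector
$$h(t):=g(t)-\cA(t)g(qt)=\cA(t)P(qt)-P(t)$$
is holomorphic at $0$ and is $O(|t|^{L-\varepsilon})$ on the ray. So it is $O(|t|^L)$ in a full neighbourhood of $0$. Iterating $g(t)=\cA(t/q)^{-1}(g(t/q)-h(t/q))$ on the ray gives
$$g(t)=-\sum_{j\geqslant1}\cA(t/q)^{-1}\cdots\cA(t/q^j)^{-1}h(t/q^j),$$
since the remainder after $j$ steps is $O(q^{-\varepsilon j})$. This series converges uniformly in a full neighbourhood of $0$. Hence $F$ continues meromorphically across $\xi$. By Proposition~\ref{key}, the functions $1$ and $F$ are dependent over $\B{C}(z)$, so $F$ is rational.
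\end{proof}

\section{Mahler functions whose eigenvalues are powers of the base}\label{sec5}

If some $G\in V_F$ has, at some periodic $\xi$, an eigenvalue outside $q(\xi)^{\B{Z}}$, then $F$ is transcendental by Corollary~\ref{quick}. We now determine how far this criterion reaches.

\begin{theorem}\label{class}
For a nonzero $k$-Mahler function $F$, the following are equivalent.
\begin{enumerate}
\item[(i)] For all but finitely many periodic $\xi$, all eigenvalues at $\xi$ of all $G\in V_F$ lie in $q(\xi)^{\B{Z}}$.
\item[(ii)] There are a basis $G_1,\ldots,G_d$ of $V_F$ and integers $\nu_i$ such that
$$G_i(z^k)-k^{\nu_i}G_i(z)\in\sum_{j<i}\B{C}(z)G_j(z)\qquad(1\leqslant i\leqslant d).$$
\end{enumerate}
\end{theorem}

In (ii), the series $G_1$ must be constant. So if $1\notin V_F$, the criterion succeeds at infinitely many $\xi$. The theorem will follow from a statement about matrices. The idea of approximating chains of homoclinic orbits by periodic orbits comes from Liv\v{s}ic theory; see Parry \cite{Par}.

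\begin{proposition}\label{tri}
Let $A\in\GL_d(\B{C}(z))$. Suppose that for all but finitely many periodic $\xi$, the eigenvalues of $A_n(\xi)$ lie in $k^{n\B{Z}}$ whenever $\xi^{k^n}=\xi$. Then there is $T\in\GL_d(\B{C}(z))$ such that $T(z)^{-1}A(z)T(z^k)$ is upper triangular with diagonal entries in $k^{\B{Z}}$.
\end{proposition}

\begin{proof}
The hypothesis is preserved by the transformations $A\mapsto T(z)^{-1}A(z)T(z^k)$, and it passes to the diagonal blocks of a block triangular matrix. By induction on $d$, it is enough to find $\nu\in\B{Z}$ and a nonzero $Y\in\B{C}(z)^d$ with
\begin{equation}\label{Y}
A(z)Y(z^k)=k^\nu Y(z).
\end{equation}

Assume first that $1$ is ordinary and that the eigenvalues of $A(1)$ lie in $k^{\B{Z}}$. Lemma~\ref{normal}, applied to $A(e^{2\pi is})$, gives $Z(s)$ and a unipotent $U$ with
\begin{equation}\label{ZU}
A_n(e^{2\pi is})=Z(s)U^nZ(k^ns)^{-1}.
\end{equation}
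For a nonzero integer $\alpha$ put $B_\alpha(s):=Z(s+\alpha)^{-1}Z(s)$. Fix nonzero integers $\alpha_1,\ldots,\alpha_J$, and set
\begin{equation}\label{word}
W:=U^{n_1}B_{\alpha_1}(s_1)\cdots U^{n_J}B_{\alpha_J}(s_J),\qquad\chi:=\prod_{j=1}^J\frac{s_j+\alpha_j}{s_j}.
\end{equation}
We claim that there is an integer $c$ such that
\begin{equation}\label{claim}
\prod_{\nu=-c}^{c}(W-\chi^\nu I)^d=0
\end{equation}
for all $n_1,\ldots,n_J\in\B{Z}$, identically in $s_1,\ldots,s_J$.

Put $s_0:=s_J$. The functions $u_j:=s_{j-1}/(s_j+\alpha_j)$ are local coordinates at the origin of $\B{C}^J$. Take all $n_j$ large, let $n:=\sum_jn_j$, and consider the point with $u_j=k^{-n_j}$ for all $j$. There $k^{n_j}s_{j-1}=s_j+\alpha_j$ and $\chi=k^n$. So $\xi:=e^{2\pi is_0}$ satisfies $\xi^{k^n}=\xi$. It is close to $1$ and different from $1$, so it is ordinary and not exceptional. By \eqref{ZU},
$$A_n(\xi)=\prod_{j=1}^JZ(s_{j-1})U^{n_j}Z(s_j+\alpha_j)^{-1}=Z(s_0)WZ(s_0)^{-1}.$$
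The eigenvalues of $W$ are therefore integral powers of $\chi$. Since $|s_{j-1}|\asymp k^{-n_j}$ and the $B_{\alpha_j}^{\pm1}$ are meromorphic at $0$, we have $\|W^{\pm1}\|\leqslant k^{cn}$ with $c$ independent of the $n_j$. This proves \eqref{claim} at these points.

After multiplication by a power of $u_1\cdots u_J$, each entry on the left of \eqref{claim} is a polynomial in $n_1,\ldots,n_J$ with coefficients holomorphic in $u$ near $0$. Now if finitely many holomorphic germs $\phi_i$ in one variable satisfy $\sum_il^i\phi_i(k^{-l})=0$ for all large integers $l$, then they all vanish, as one sees from the terms of lowest order. Applying this to each pair $(n_j,u_j)$ in turn shows that all the coefficients vanish. The claim follows by analytic continuation.

Let $\Omega$ be the set of $s\in\B{C}\setminus\B{Z}$ such that $Z$ is holomorphic and invertible at each point of $s+\B{Z}$. Its complement is countable. Let $\Gamma\subset\GL_d(\B{C})\times\B{C}^*$ be the group generated by $(U,1)$ and the pairs $(B_\alpha(s),(s+\alpha)/s)$ with $s\in\Omega$. The inverse of such a pair is the pair attached to $-\alpha$ and $s+\alpha$. So each element of $\Gamma$ is a power of $(U,1)$ or is conjugate to a pair $(W,\chi)$ as in \eqref{word}. By \eqref{claim}, the eigenvalues of its first component are integral powers of its second.

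In particular, the kernel $\Gamma_0$ of the second projection consists of unipotent matrices. By Kolchin's theorem \cite{Kol}, a group of unipotent matrices fixes a nonzero vector. The group $\Gamma$ acts on the fixed space of $\Gamma_0$ through the abelian group $\Gamma/\Gamma_0$, so it has a common eigenvector $v$. Then $Uv=v$, and $B_1(s)v=((s+1)/s)^\nu v$ for each $s\in\Omega$, with $\nu\in\B{Z}$ depending on $s$. Some $\nu$ occurs for uncountably many $s$, and for this $\nu$ the equality holds identically.

This says that $s^\nu Z(s)v$ is $1$-periodic. So it equals $Y(e^{2\pi is})$ with $Y\neq0$ meromorphic on $\B{C}^*$, and \eqref{Y} follows from \eqref{ZU}. Lemma~\ref{rat}, applied to the vector $(1,Y)$, shows that $Y$ is rational.

In general, choose a periodic $\xi_0$ that is ordinary and not exceptional, and let $q=k^{n_0}:=q(\xi_0)$. The case just treated applies to $A_{n_0}(\xi_0z)$ in base $q$. Undoing the rotation, we see that the $n_0$-th power of the $\B{C}$-linear map $Y\mapsto A(z)Y(z^k)$ has an eigenvector in $\B{C}(z)^d$. Hence so does the map itself, say $A(z)Y(z^k)=\gamma Y(z)$. For large $n$, the number $\gamma^n$ is then an eigenvalue of $A_n(\xi)$ at $\xi=\exp(2\pi i/(k^n-1))$. So $\nu:=\log_k|\gamma|$ is an integer and $\gamma^n=k^{\nu n}$. Two consecutive values of $n$ give $\gamma=k^\nu$.
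\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Let $\bF$ be a basis of $V_F$, with matrix $A$ as in \eqref{sys}. If $\xi^{k^n}=\xi$, then $A_{jn}(\xi)=A_n(\xi)^j$. So by Lemma~\ref{spec}, condition (i) is equivalent to the hypothesis of Proposition~\ref{tri}. If it holds, the entries of $T^{-1}\bF$, in reverse order, satisfy (ii). Conversely, a basis as in (ii) has a triangular matrix with diagonal entries in $k^{\B{Z}}$, and such a matrix satisfies that hypothesis.
\end{proof}

\section{Examples and remarks}\label{sec6}

Our first example shows that more than one eigenvalue can occur, even under the hypotheses of \cite{BC}.

\begin{example}
The Rudin--Shapiro series satisfies
$$R(z)-(1-z)R(z^2)-2zR(z^4)=0.$$
For this equation $p_\mu$ is a monomial unless $\mu=0$, and $p_0(\lambda)=\lambda^2-2$. By the last assertion of Theorem~\ref{asymp}, the slope is $0$ and the eigenvalues are among $\pm\sqrt2$. If $R$ had degree $1$, then $R(z)/R(z^2)$ would lie in $\B{Q}(z)$ and the eigenvalue would be rational. So the degree is $2$, and both $\sqrt2$ and $-\sqrt2$ are eigenvalues.

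The one-term formula of \cite[Theorem~1]{BC} therefore needs a further hypothesis, for instance that the roots have distinct moduli. The conclusion that $R$ is transcendental is unaffected.
\end{example}

\begin{example}
The same argument applies to the Baum--Sweet series, which satisfies $B(z)-zB(z^2)-B(z^4)=0$, and with $k=4$ to the Dilcher--Stolarsky series, which satisfies $F(z)-(1+z+z^2)F(z^4)+z^4F(z^{16})=0$. Their eigenvalues are $(1+\sqrt5)/2$ and $(3+\sqrt5)/2$, respectively. By Theorem~\ref{osc}, their periodic factors, studied in \cite{BCZ,PR}, have both edges of $S$ as natural boundaries.
\end{example}

The next two functions lie outside the scope of the eigenvalue test of \cite{BC}.

\begin{example}
The Thue--Morse series satisfies $T(z)=(1-z)T(z^2)$. It has $\mu=-1$ and eigenvalue $2^{-1/2}$. The series $\sum_{n\geqslant0}z^{2^n}$ has characteristic polynomial $(\lambda-1)^2$, so $m=1$. Corollary~\ref{quick} covers both. The second is asymptotic to $\log_2(1/(1-z))$, so case (ii) of Theorem~\ref{osc} does occur for transcendental functions.
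\end{example}

We close with two examples that explain the form of the test in Figure~\ref{Fig}.

\begin{example}
Let $F(z)=\sum_{n\geqslant0}2^nz^{2^n}$, so that $F(z)=z+2F(z^2)$. The vector $(F,1)^T$ satisfies a triangular system with diagonal $(2,1)$, for which every periodic point is ordinary. By Lemma~\ref{spec}, all eigenvalues of all elements of $V_F$ at every periodic $\xi$ lie in $q(\xi)^{\B{Z}}$. So the criterion of \cite{BC} is inconclusive at all these points.

For the equation $zF(z)-(2z+1)F(z^2)+2F(z^4)=0$ we may take $\xi=1$ and $H=N=1$, so that $F^*=((1-z)F)''$. As $\re x\to\infty$, uniformly in closed substrips of $S$,
$$(1-z)F(z)=C(x)+o(1),\qquad C(x):=\sum_{n\in\B{Z}}2^{n-x}\exp(-2^{n-x}).$$
The Fourier coefficients of $C$ are $\Gamma(1+2\pi ij/\log2)/\log2\neq0$. Differentiating twice gives
$$F^*(z)=4^x\Big(\frac{C''(x)}{\log^22}+\frac{C'(x)}{\log2}+o(1)\Big).$$
Thus $F^*$ has eigenvalue $4$, and Theorem~\ref{test} shows that $F$ is transcendental.
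\end{example}

\begin{example}
Let $F(z)=\sum_{n\geqslant0}z^{2^{n+1}}\prod_{j<n}(1-z^{2^j})$, so that
\begin{equation}\label{last}
F(z)=z^2+(1-z)F(z^2).
\end{equation}
This equation has no rational solution $R$. Indeed, counting poles in $\B{C}^*$ leaves only the possibility of a single simple pole at $1$, where the right side would be regular. A pole at $0$ would double its order. For a polynomial $R\neq0$, the degree of $R(z)-(1-z)R(z^2)$ is odd. Hence $F$ is transcendental.

On $(0,1)$ we have $0\leqslant F(z)\leqslant\sum_nz^{2^n}\prod_{j<n}(1-z^{2^j})\leqslant1$, as the last sum telescopes. Iterating \eqref{last} now shows that $F$ has an asymptotic expansion in $\B{C}[[1-z]]$ as $z\to1^-$. This expansion also satisfies \eqref{last}, so it is not rational. Therefore every nonzero element of $V_F=\B{C}(z)+\B{C}(z)F$ is asymptotic to $c(1-z)^\nu$ for some $c\neq0$ and $\nu\in\B{Z}$, exactly as a rational function is. The leading terms of these functions at $z=1$ cannot detect the transcendence of $F$, which is why Step~1 allows other roots of unity.
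\end{example}

\begin{thebibliography}{99}

\bibitem{Ad} C.~R. Adams, \emph{On the linear ordinary $q$-difference equation}, Ann. of Math. (2) \textbf{30} (1928/29), 195--205.

\bibitem{Bec} P.-G. Becker, \emph{$k$-regular power series and Mahler-type functional equations}, J. Number Theory \textbf{49} (1994), 269--286.

\bibitem{BC} J.~P. Bell and M.~Coons, \emph{Transcendence tests for Mahler functions}, Proc. Amer. Math. Soc. \textbf{145} (2017), 1061--1070. Numbering as in arXiv:1511.07530.

\bibitem{BCR} J.~P. Bell, M.~Coons and E.~Rowland, \emph{The rational-transcendental dichotomy of Mahler functions}, J. Integer Seq. \textbf{16} (2013), Article 13.2.10.

\bibitem{Bez} J.-P. B\'ezivin, \emph{Sur une classe d'\'equations fonctionnelles non lin\'eaires}, Funkcial. Ekvac. \textbf{37} (1994), 263--271.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular variation}, Cambridge University Press, 1987.

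\bibitem{BCZ} R.~P. Brent, M.~Coons and W.~Zudilin, \emph{Algebraic independence of Mahler functions via radial asymptotics}, Int. Math. Res. Not. (2016), no.~2, 571--603.

\bibitem{dB} N.~G. de Bruijn, \emph{On Mahler's partition problem}, Indag. Math. \textbf{10} (1948), 210--220.

\bibitem{CDDM} F.~Chyzak, T.~Dreyfus, P.~Dumas and M.~Mezzarobba, \emph{Computing solutions of linear Mahler equations}, Math. Comp. \textbf{87} (2018), 2977--3021.

\bibitem{CL} M.~Coons and J.~Lind, \emph{Radial asymptotics of generating functions of $k$-regular sequences}, Bull. Aust. Math. Soc., published online 2024.

\bibitem{Kol} E.~R. Kolchin, \emph{On certain concepts in the theory of algebraic matric groups}, Ann. of Math. (2) \textbf{49} (1948), 774--789.

\bibitem{Mah} K.~Mahler, \emph{On a special functional equation}, J. London Math. Soc. \textbf{15} (1940), 115--123.

\bibitem{MP} M.~Minsky and S.~Papert, \emph{Unrecognizable sets of numbers}, J. Assoc. Comput. Mach. \textbf{13} (1966), 281--286.

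\bibitem{Par} W.~Parry, \emph{The Liv\v{s}ic periodic point theorem for non-abelian cocycles}, Ergodic Theory Dynam. Systems \textbf{19} (1999), 687--701.

\bibitem{Pou} M.~Poulet, \emph{A density theorem for the difference Galois groups of regular singular Mahler equations}, arXiv:2012.14659.

\bibitem{PR} M.~Poulet and T.~Rivoal, \emph{Radial behavior of Mahler functions}, Int. J. Number Theory.

\bibitem{Ran} B.~Rand\'e, \emph{\'Equations fonctionnelles de Mahler et applications aux suites $p$-r\'eguli\`eres}, Th\`ese, Universit\'e Bordeaux I, 1992.

\bibitem{Sau} J.~Sauloy, \emph{Syst\`emes aux $q$-diff\'erences singuliers r\'eguliers: classification, matrice de connexion et monodromie}, Ann. Inst. Fourier \textbf{50} (2000), 1021--1071.

\bibitem{SS} R.~Sch\"afke and M.~F. Singer, \emph{Mahler equations and rationality}, arXiv:1605.08830.

\end{thebibliography}

\end{document}
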